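\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\treea}{\textnormal{tree-}\alpha}
\newcommand{\treex}{\textnormal{tree-}\chi}

\title{On Treewidth, Tree-Independence Number, and Tree-Chromatic Number:
A Short Proof via Paths in a Binary Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koutsoutis, Krause, Liu, Redzic, and Ueckerdt (WG, 2026) proved that no
inequality $\tw(G)\le h(\treea(G))\cdot f(\treex(G))$ with $h$ non-decreasing
and $h(x)=o(x\log\log x)$ holds for all graphs $G$, where $\tw$, $\treea$, and
$\treex$ denote treewidth, tree-independence number, and tree-chromatic number.
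We give a short, self-contained proof, which also covers the optimal range
$h(x)=o(x\log x)$ recently found by Lin.
Joining a stable set to a conflict graph of directed paths in a binary tree
gives, for every $k\ge1$, a graph $G$ with $\tw(G)=k2^k$, $\treea(G)\le 2^k$,
and $\treex(G)\le 4$.
\end{abstract}

\noindent\textbf{Keywords:} Treewidth, tree-independence number,
tree-chromatic number, conflict graph.

\section{Introduction}
\label{sec:introduction}

Tree-decompositions, which go back to Halin~\cite{Hal} and to Robertson and
Seymour~\cite{RS}, describe how a graph is assembled from overlapping pieces.
Formally, a \emph{tree-decomposition} $(T,\{X_t\}_{t\in V(T)})$ of a graph $G$
assigns a \emph{bag} $X_t\subseteq V(G)$ to each node $t$ of a tree $T$ so that
\begin{itemize}
  \item any two adjacent vertices of $G$ lie in a common bag, and
  \item the nodes whose bags contain any given vertex of $G$ form a non-empty
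  subtree of $T$.
\end{itemize}

Each graph parameter $p$ gives a way to evaluate the pieces: tree-$p(G)$ is the
least $c$ such that some tree-decomposition of $G$ has $p(G[X_t])\le c$ at all
nodes $t$.
Three choices of $p$ concern us.
The number of vertices minus one gives the \emph{treewidth} $\tw(G)$.
The independence number $\alpha$, the size of a largest stable set, gives the
\emph{tree-independence number} $\treea(G)$ of Yolov~\cite{Yol} and of Dallard,
Milani\v{c}, and \v{S}torgel~\cite{DMS}.
The chromatic number $\chi$ gives Seymour's \emph{tree-chromatic number}
$\treex(G)$~\cite{Sey}.

A graph $G$ has at most $\alpha(G)\cdot\chi(G)$ vertices, and one may hope that
the three derived parameters are related in the same way.

\begin{question}[Dallard, Milani\v{c}, and \v{S}torgel~{\cite[Question 8.4]{DMS}}]
\label{que:main}
Is $\tw(G)+1$ always at most $\treea(G)\cdot\treex(G)$?
\end{question}

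Koutsoutis, Krause, Liu, Redzic, and Ueckerdt~\cite{KKLRU} showed that even much
weaker inequalities fail.
The purpose of this paper is a simpler proof of their theorem, in the following
form.

\begin{theorem}\label{thm:main}
Let $f,g,h\colon\mathbb R\to\mathbb R_{>0}$ be functions with $g(x)=o(\log x)$
and $h(x)=o(x\log x)$ as $x\to\infty$. Then some graph $G$ satisfies both
\begin{align}
  \tw(G) &> h(\treea(G))\cdot f(\treex(G)), \label{eq:h}\\
  \tw(G) &> \treea(G)\cdot f(\treex(G))\cdot g(\tw(G)). \label{eq:g}
\end{align}
\end{theorem}

The two versions of the main theorem of~\cite{KKLRU} are \eqref{eq:h} for
non-decreasing $h(x)=o(x\log\log x)$ and \eqref{eq:g} for $g(x)=o(\log\log x)$.
The improvement from $\log\log$ to $\log$ is due to Lin~\cite{Lin}, who also
showed that it is optimal: every non-empty graph satisfies
$\tw(G)+1\le\treea(G)\cdot\treex(G)\cdot(1+\lfloor\log_2\treea(G)\rfloor)$.

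We keep the plan of~\cite{KKLRU}, which Lin also follows.
One finds a graph $H$ with bounded $\treex(H)$ and large $|V(H)|/\alpha(H)$, and
enlarges it until its treewidth is about $|V(H)|$.
Both steps become simpler.

To enlarge $H$, both earlier proofs use the \emph{1-completion}, which connects
each non-adjacent pair of vertices by a new path of length two.
Its analysis uses a clique minor, and rebuilds a tree-decomposition of $H$ pair
by pair, according to whether the pair shares a bag.
We instead join a single stable set to $H$ and put it in every bag.

For $H$, Koutsoutis et al.\ take a blowup of a Burling graph~\cite{Bur}.
This needs a recursive tree-decomposition, a weighting theorem of
Walczak~\cite{Wal}, and a lemma on homomorphisms.
Lin takes integer intervals whose lengths are powers of three, with adjacency
determined by the length of the overlap.
Lin then shows that stable sets correspond to forests in an auxiliary graph,
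colors the bags by comparing overlaps with midpoints, and estimates the number
of intervals.
Our vertices are directed paths in a binary tree, and two of them are adjacent
when they use an edge in opposite directions.
The tree itself is then a tree-decomposition, and its bags are $3$-colorable
because its degrees are at most three.
The number of paths is exactly $k2^k$, and stable sets are bounded by charging
each path to one of its ends.
The price is that our final graphs have $\treex\le4$, whereas the earlier
constructions achieve $\treex=2$.
This has no effect on Theorem~\ref{thm:main}, since $f$ is arbitrary.

The ingredients have precedents.
Dallard et al.~\cite{DMS} join two copies of a graph in order to turn
independence number into tree-independence number.
Conflicts between directed paths in a tree come from the tree orientation
problem of Medvedovsky, Bafna, Zwick, and Sharan~\cite{MBZS}; see also Elberfeld
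et al.~\cite{Elb}.
It is known from that work that a largest conflict-free subfamily may contain
only an $O(1/\log n)$ fraction of the given paths in an $n$-node tree.
Our Lemma~\ref{lem:alpha} is a version of this fact, proved here from scratch.
Its proof picks an extreme element at each endpoint, a standard device for
forbidden patterns in $0$--$1$ matrices (see~\cite{FH}, and~\cite{Tom} for a
recent application to stable sets).
The two configurations it excludes have counterparts for intervals in Lin's
argument.

Section~\ref{sec:join} treats the join.
Section~\ref{sec:solution} constructs $H$ and proves Theorem~\ref{thm:main}.
Neither section relies on a cited result.

\section{Join with a stable set}
\label{sec:join}

Let $H$ be a graph with $n\ge1$ vertices.
Form $J(H)$ by adding to $H$ a stable set $S$ of $n$ new vertices, each adjacent
to all vertices of $H$.

\begin{lemma}\label{lem:join}
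We have $\tw(J(H))=n$, $\treea(J(H))\le\alpha(H)$, and
$\treex(J(H))\le\treex(H)+1$.
\end{lemma}

\begin{proof}
The bags $V(H)\cup\{s\}$ for $s\in S$, arranged along a path, form a
tree-decomposition of $J(H)$.
Each has $n+1$ vertices and independence number $\alpha(H)$, so
$\tw(J(H))\le n$ and $\treea(J(H))\le\alpha(H)$.
All degrees in $J(H)$ are at least $n$, so $\tw(J(H))\ge n$.\footnote{Treewidth
is at least the minimum degree. Indeed, in a tree-decomposition of minimum width
with as few nodes as possible, a leaf bag (or the only bag) has a vertex lying
in no other bag, and so it contains this vertex and all its neighbors.}
Finally, adding $S$ to every bag of a tree-decomposition of $H$ gives a
tree-decomposition of $J(H)$, and one extra color suffices for $S$.
\end{proof}

\section{A short negative answer to Question~\ref{que:main}}
\label{sec:solution}

Fix an integer $k\ge1$, and let $T$ be the complete binary tree of height $k$.
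Its nodes are the binary words of length at most $k$, and the parent of a
non-empty word is obtained by deleting its last letter.
A \emph{route} is a path in $T$, directed from a leaf $x$ to a leaf $y$, such
that the words $x$ and $y$ differ in exactly one position.
A route climbs from $x$ to the longest common prefix of $x$ and $y$, and then
descends to $y$.
Hence the routes starting at a given leaf have lengths $2,4,\dots,2k$, one of
each, and so do the routes ending there.
In particular, there are exactly $k2^k$ routes.

Let $H_k$ be the graph on the set of routes in which two routes are adjacent if
they traverse some edge of $T$ in opposite directions.

\begin{lemma}\label{lem:chi}
$\treex(H_k)\le3$.
\end{lemma}

\begin{proof}
Let $X_t$ be the set of routes containing the node $t$.
Routes are connected, and adjacent routes share a node, so
$(T,\{X_t\}_{t\in V(T)})$ is a tree-decomposition of $H_k$.

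Call an edge of $T$ together with a direction an \emph{arc}.
The routes using a given arc form a stable set: any two of them intersect in a
path, and they traverse this path in the same direction.
If $t$ is not a leaf, every route in $X_t$ uses one of the at most three arcs
entering $t$.
If $t$ is a leaf, every route in $X_t$ uses one of the two arcs at $t$.
So three stable sets cover $X_t$.
\end{proof}

\begin{lemma}\label{lem:alpha}
$\alpha(H_k)\le2^k$.
\end{lemma}

\begin{proof}
Let $I$ be a stable set, and let $P\in I$ be a route from $x$ to $y$ with
highest node $t$.
Any longer route starting at $x$ climbs from $t$ to its parent, and any longer
route ending at $y$ descends from that parent to $t$.
Thus $I$ cannot contain routes of both kinds.
In other words, $P$ is the longest route in $I$ that starts at $x$, or the
longest route in $I$ that ends at $y$.

It follows that $|I|\le|A|+|B|$, where $A$ and $B$ are the sets of leaves at
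which routes in $I$ start and end, respectively.
A route starting at a leaf is adjacent to every route ending there, so $A$ and
$B$ are disjoint.
Hence $|I|\le2^k$.
\end{proof}

The three lemmas together give the graphs we need.

\begin{theorem}\label{thm:explicit}
For every integer $k\ge1$, the graph $G_k=J(H_k)$ satisfies
\[
  \tw(G_k)=k2^k,\qquad \treea(G_k)\le2^k,\qquad \treex(G_k)\le4.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:join} with $n=k2^k$, and use Lemmas~\ref{lem:chi}
and~\ref{lem:alpha}.
\end{proof}

So every $G_k$ with $k\ge4$ answers Question~\ref{que:main} in the negative.
For Theorem~\ref{thm:main}, it remains to let $k$ grow.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M=\max\{f(1),f(2),f(3),f(4)\}$.
Since $h(x)=o(x\log x)$, there is a constant $C$ such that
$M\cdot h(a)\le\frac12a\log_2a+C$ for all positive integers $a$.
Since $g(x)=o(\log x)$, we have $g(k2^k)=o(k)$.
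By Theorem~\ref{thm:explicit},
\begin{align*}
  h(\treea(G_k))\cdot f(\treex(G_k)) &\le \tfrac12k2^k+C,\\
  \treea(G_k)\cdot f(\treex(G_k))\cdot g(\tw(G_k))
    &\le 2^k\cdot M\cdot g(k2^k)=o(k2^k).
\end{align*}
For large $k$, both right-hand sides are smaller than $k2^k=\tw(G_k)$.
\end{proof}

\end{document}
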